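\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[text={460pt,600pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\N}{\mathbf{N}^\psi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pibar}{\bar{\pi}}
\newcommand{\nbar}{\bar{n}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Rec}{\mathsf{Rec}}
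\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The distribution of the maximal degree of a Lévy tree]{The distribution of the maximal degree of a Lévy tree: characterization, duality and domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem for the maximal degree of a (sub)critical Lévy tree or continuous-state branching process, with no regularity assumption. We characterize the distributions that occur, and we show that the branching mechanisms producing a given one form a cone with either one or two extreme rays. The first case holds exactly when an explicit Markov chain is recurrent. In particular, every subcritical tree has the same maximal degree distribution as a critical tree, and the stable trees come in dual pairs, except for one index $\gamma_*\approx 1.64$. This index also gives a sharp universal constant: the tail $n$ of the maximal degree always satisfies $\liminf \delta n(\delta)\leq c_*\approx 0.308$, and every tail lying below $c_*/\delta$ occurs. Finally, we prove the converses of Bertoin's two limit theorems for the maximal offspring of a critical Bienaymé-Galton-Watson forest.
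\end{abstract}

\maketitle

\section{Introduction and main results}

The genealogy of a continuous-state branching process (CB process) is described by the Lévy tree of Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG}. Each jump of the process corresponds to a node of the tree, and the size of the jump is called the degree of the node. The largest degree $\Delta$ is the continuous counterpart of the largest number of children in a Bienaymé-Galton-Watson (BGW) tree.

This paper asks how much of the tree is determined by the distribution of $\Delta$. We find all the distributions that $\Delta$ can have and all the branching mechanisms that lead to a given one. We then use the answer to identify domains of attraction.

For BGW processes, extreme family sizes were studied by Pakes \cite{Pakes} and by Rahimov and Yanev \cite{RY}. Bertoin considered a critical forest with $k$ ancestors whose offspring tail is regularly varying with index $-\gamma$. He proved in \cite{B11} that for $\gamma\in(1,2)$ the maximal offspring divided by $k$ has a Fréchet limit with shape parameter $1$, whatever the value of $\gamma$. He proved in \cite{B13} that for $\gamma>2$ a Fréchet limit with shape parameter $\gamma/2$ appears. Trees conditioned to have a large maximal offspring were studied by He \cite{He17}.

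In the continuum, He and Li \cite{HL14,HL16} expressed the distribution of the largest jump of a CB process in terms of its branching mechanism. Abraham, Delmas and Nassif \cite{ADN} described the Lévy tree conditionally on $\Delta$. They showed that a subcritical tree conditioned on a large value of $\Delta$ condenses, whereas a critical one converges to the immortal tree, see also He \cite{He22}. All these works go from the reproduction law to the maximal degree. We are not aware of results in the opposite direction for CB processes, nor of converses to Bertoin's theorems.

We begin with the definitions needed for the statements.

\subsection{Branching mechanisms and the maximal degree}
Let $\B$ be the set of nonzero functions of the form
\begin{equation}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(\e^{-\lambda r}-1+\lambda r)\,\pi(\dd r),\qquad \lambda\geq0,
\end{equation}
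with $\alpha,\beta\geq0$ and $\int (r\wedge r^2)\,\pi(\dd r)<\infty$. We identify $\psi$ with the triple $(\alpha,\beta,\pi)$ and write $\pibar(\delta)=\pi(\delta,\infty)$. The mechanism is critical if $\alpha=0$ and subcritical otherwise. It has infinite variation if $\beta>0$ or $\int r\,\pi(\dd r)=\infty$. In that case the Lévy tree is defined, through its exploration process, under an excursion measure $\N$. The tree is compact under the Grey condition $\int^\infty\dd\lambda/\psi(\lambda)<\infty$.

For $\delta>0$, set
\begin{equation}\label{eq:Phi}
\Phi_\delta(\lambda)=\psi(\lambda)-\int_{(\delta,\infty)}\e^{-\lambda r}\,\pi(\dd r).
\end{equation}
This function increases strictly from $-\pibar(\delta)$ to $\infty$ on $[0,\infty)$. Let $n_\psi(\delta)$ be its unique zero. By \cite{HL14,HL16}, the largest jump of a $\psi$-CB process started from $x$ is at most $\delta$ with probability $\e^{-xn_\psi(\delta)}$. When $\psi$ has infinite variation, \cite[Proposition 1.1]{ADN} gives:
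\begin{equation}
\N[\Delta>\delta]=n_\psi(\delta).
\end{equation}

A \emph{tail function} is a nonzero, nonincreasing, right-continuous function $n\colon(0,\infty)\to[0,\infty)$ vanishing at infinity. If $\pi\neq0$, then $n_\psi$ is a tail function. The object of this paper is the set
\begin{equation}
\C(n)=\{\psi\in\B\colon\, n_\psi=n\}.
\end{equation}
It is a convex cone because \eqref{eq:Phi} is linear in $\psi$. Multiplying $\psi$ by a constant only changes the speed of the CB process.

\subsection{The record chain}
Given a tail function $n$, let $\nu$ be the measure with $\nu(\delta,\infty)=n(\delta)$. It is carried by the interval $E=\{\delta>0\colon n(\delta-)>0\}$. To deal with the atoms of $\nu$, we write
\[
\langle f\rangle_\delta=\int_0^1 f\big((1-t)n(\delta)+tn(\delta-)\big)\,\dd t,
\]
which is $f(n(\delta))$ when $n$ is continuous at $\delta$. We set
\begin{equation}
\nbar(\delta)=\frac{n(\delta)+n(\delta-)}{2},\qquad
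k(\delta,r)=\big\langle \lambda\mapsto 1-\e^{-\lambda r}\ind{r<\delta}\big\rangle_\delta ,
\end{equation}
and, for every $\psi\in\B$:
\begin{equation}\label{eq:g}
g_\psi(\delta)=\alpha+2\beta\nbar(\delta)+\int r\,k(\delta,r)\,\pi(\dd r).
\end{equation}

Let $\psi\in\C(n)$. Its \emph{record chain} is the Markov chain $(X_i,\,i\geq 0)$ on $E\cup\{0,\infty\}$ which is absorbed at $0$ and at $\infty$ and which moves from $\delta\in E$ according to
\begin{equation}\label{eq:P}
P(\delta,\dd r)=\frac{1}{g_\psi(\delta)}\Big(\alpha\,\boldsymbol{\delta}_\infty(\dd r)+2\beta\nbar(\delta)\,\boldsymbol{\delta}_0(\dd r)+r\,k(\delta,r)\,\pi(\dd r)\Big).
\end{equation}
Here $\boldsymbol{\delta}$ denotes a Dirac mass. The chain is \emph{recurrent} if, from every starting point in $E$, it a.s.\ visits some compact subset of $E$ infinitely often.

\begin{remark}
The following interpretation, valid for diffuse $\pi$, is not used in the proofs. Read the ancestral line of a typical leaf towards the root. By Bismut's decomposition, binary branching points appear at rate $2\beta$, nodes of degree $r$ appear at rate $r\pi(\dd r)$, and the line ends at rate $\alpha$. Given $X_i=\delta$, move on to the first point which has degree larger than $\delta$ or carries a node of degree larger than $\delta$. Then $X_{i+1}$ is the degree of that point. It is $0$ if the point is binary, and $\infty$ if the root is reached first.
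\end{remark}

\subsection{Main results}
Our first theorem describes all the mechanisms with a given maximal degree distribution.

\begin{thm}\label{thm:structure}
Let $\psi\in\B$ with $\pi\neq0$, and let $n=n_\psi$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If the record chain of $\psi$ is recurrent, then $\alpha=\beta=0$ and $\C(n)=\{a\psi\colon a>0\}$.
\item Otherwise, there are two non-proportional mechanisms $\psi^\up$ and $\psi^\down$ such that
\[
\C(n)=\{a\psi^\up+b\psi^\down\colon\, a,b\geq0,\ a+b>0\}.
\]
The mechanism $\psi^\up$ has no quadratic term. The mechanism $\psi^\down$ is critical and has infinite variation. It satisfies the Grey condition as soon as one element of $\C(n)$ does.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sect:structure}. One consequence is that the two behaviors found in \cite{ADN} cannot be told apart by the distribution of $\Delta$.

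\begin{corollary}\label{cor:twin}
Let $\psi$ be subcritical with $\pi$ unbounded. There is a critical mechanism $\hat\psi$, unique up to a multiplicative constant, such that $n_{\hat\psi}=n_\psi$. It has infinite variation, and it satisfies the Grey condition if $\psi$ does. Moreover $\hat\psi''(0)<\infty$, and its Lévy measure $\hat\pi$ satisfies:
\[
\hat\pi(\delta,\infty)\sim \frac{\hat\psi''(0)}{2\alpha^2}\,\pibar(\delta)^2\qquad\text{as }\delta\to\infty.
\]
\end{corollary}

Indeed, under the Grey condition and conditionally on $\Delta>\delta$ with $\delta\to\infty$, the $\psi$-tree condenses and the $\hat\psi$-tree converges to the immortal tree \cite[Theorems 1.6 and 1.7]{ADN}.

We turn to the stable mechanisms $\lambda^\gamma$, $\gamma\in(1,2)$. Their tail function is $c_\gamma/\delta$ for a constant $c_\gamma>0$, see \cite{B11} and \cite[Proposition 9.2]{ADN}.

\begin{thm}\label{thm:stable}
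The function $\gamma\mapsto c_\gamma$ attains its maximum $c_*$ at a single point $\gamma_*\in(1,2)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $0<c<c_*$, the equation $c_\gamma=c$ has exactly two solutions $\gamma<\gamma_*<\gamma'$. The mechanisms with tail function $c/\delta$ are the nonzero functions $a\lambda^\gamma+b\lambda^{\gamma'}$ with $a,b\geq0$.
\item The mechanisms with tail function $c_*/\delta$ are the positive multiples of $\lambda^{\gamma_*}$.
\end{enumerate}
\end{thm}

Numerically, $\gamma_*\approx1.64$ and $c_*\approx0.308$, and the index dual to $3/2$ is close to $1.78$. These values play no role in the proofs.

Next, we decide which tail functions occur. Consider the following kernel on $E$, which depends on $n$ only:
\begin{equation}
Tf(\delta)=\e^{\delta n(\delta)}\int_E r\,k(\delta,r)f(r)\,\nu(\dd r).
\end{equation}
For a compact set $D\subset E$, let $T_Df=\mathbf 1_D\,T(\mathbf 1_Df)$, acting on bounded Borel functions on $D$.

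\begin{thm}\label{thm:char}
Let $n$ be a tail function. Then $\C(n)\neq\emptyset$ if and only if $T_D$ has spectral radius at most $1$ for every compact set $D\subset E$. Furthermore:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\delta n(\delta)\leq c_*$ for all $\delta>0$, then $\C(n)\neq\emptyset$. If $\sup_\delta\delta n(\delta)<c_*$, then $\C(n)$ has two extreme rays, so that $n$ is the tail of the maximal degree of a critical Lévy tree.
\item If $\C(n)\neq\emptyset$, then $\delta n(\delta-)\leq1$ for all $\delta>0$, and
\[
\liminf_{\delta\to0}\delta n(\delta)\leq c_*,\qquad\liminf_{\delta\to\infty}\delta n(\delta)\leq c_*.
\]
\end{enumerate}
\end{thm}

The constants are optimal. For $c_*$, consider $n(\delta)=c/\delta$. For $1$, the mechanism $(0,0,\boldsymbol\delta_1)$ has tail function $\mathbf 1_{(0,1)}$.

We now come to domains of attraction.

\begin{thm}\label{thm:domain}
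Let $\psi\in\B$ and $c\in(0,\infty)$. We have $\delta n_\psi(\delta)\to c$ as $\delta\to\infty$ (resp.\ as $\delta\to0$) if and only if $\psi$ is regularly varying at $0$ (resp.\ at $\infty$) with an index $\gamma\in(1,2)$ such that $c_\gamma=c$.
\end{thm}

\begin{thm}\label{thm:GW}
Let $\xi$ be an unbounded offspring variable with mean $m\leq1$. Let $\Delta_k$ be the maximal offspring in a BGW forest with $k$ ancestors.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We have $\liminf_{k\to\infty}k\,\P(\Delta_1>k)\leq c_*$, and the constant $c_*$ is optimal.
\item The sequence $\Delta_k/k$ converges in distribution to a non-constant limit if and only if $m=1$ and $\P(\xi>x)$ is regularly varying with index $-\gamma$ for some $\gamma\in(1,2)$. The limit then has distribution function $\e^{-c_\gamma/x}$.
\item Let $a>1$. The sequence $\Delta_k$, suitably rescaled, converges to a Fréchet distribution with shape parameter $a$ if and only if one of the following holds: $m<1$ and $\P(\xi>x)$ is regularly varying with index $-a$; or $m=1$ and $\P(\xi>x)$ is regularly varying with index $-2a$.
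\end{enumerate}
\end{thm}

Finally, the ambiguity in Theorem \ref{thm:structure} disappears if one more node is observed.

\begin{proposition}\label{prop:two}
Among mechanisms with infinite variation and nonzero diffuse Lévy measure, the joint distribution of the two largest degrees under $\N$ determines $\psi$ up to a multiplicative constant.
\end{proposition}

We add some comments on these results and on their sources.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $m=1$, the ``if'' parts of Theorem \ref{thm:GW} (ii) and (iii) are Bertoin's theorems \cite{B11,B13}. The subcritical tail asymptotics are also known, see \cite{He17,HL14}. The new statements are (i) and the ``only if'' parts. Combined with Duquesne's theorem \cite{D03}, part (ii) shows that, for aperiodic $\xi$, a non-constant limit for the single statistic $\Delta_k/k$ forces the size-conditioned trees to converge to a stable tree.
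\item Theorems \ref{thm:structure} and \ref{thm:char} are modelled on the criticality theory of second-order operators, see Pinsky \cite{Pinsky}, from which we borrow the exhaustion by compact sets. The constants $c_*$ and $1$ play the roles of $1/4$ and $1$ in Hille's non-oscillation theorem \cite{Hille}.
\item Theorem \ref{thm:domain} is a Mercerian theorem, in the spirit of those of Drasin--Shea and Jordan \cite[Chapter 5]{BGT}. We do not use these results. Our proof relies on Theorem \ref{thm:stable}.
\item We do not describe the domain of attraction of the Fréchet distribution with shape parameter $1$ for normalizations other than linear ones.
\end{enumerate}

The paper proceeds as follows. Section \ref{sect:linear} turns the condition $n_\psi=n$ into a linear equation with a positive kernel. Section \ref{sect:chain} finds the bounded harmonic functions of the record chain, and Section \ref{sect:structure} deduces the structure of $\C(n)$. The stable case is treated in Section \ref{sect:stable}. Theorem \ref{thm:char} is proved in Section \ref{sect:char}, and Section \ref{sect:domain} deals with domains of attraction.

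\section{A linear equation for the branching mechanism}\label{sect:linear}

Throughout this section, $n$ is a fixed tail function.

\subsection{Elementary estimates}
We have $k(\delta,r)=1$ for $r\geq\delta$. For $r<\delta$, we have
\[
\tfrac12\big(1-\e^{-\nbar(\delta)r}\big)\leq k(\delta,r)\leq 1\wedge \nbar(\delta)r.
\]
It follows that, for all $\delta,r>0$:
\begin{equation}\label{eq:kupper}
k(\delta,r)\leq\max\big(1,1/\delta,n(\delta-)\big)\,(1\wedge r),
\end{equation}
and that for every compact set $D\subset E$ there is $c_D>0$ such that
\begin{equation}\label{eq:klower}
k(\delta,r)\geq c_D\,(1\wedge r),\qquad\forall\delta\in D,\ r>0.
\end{equation}
In particular, for every $\psi\in\B$, the function $g_\psi$ is bounded above and away from $0$ on compact subsets of $E$.

\begin{lemma}\label{lem:one}
Assume that $\C(n)\neq\emptyset$. Then $\delta n(\delta-)\leq1$ for all $\delta>0$. Moreover, with $\kappa=1-1/\e$, we have:
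\begin{equation}\label{eq:harnack}
\kappa\,\nbar(\delta)\,r\leq k(\delta,r)\leq\nbar(\delta)\,r,\qquad\forall\, 0<r<\delta.
\end{equation}
\end{lemma}
\begin{proof}
For $\psi\in\C(n)$, write
\[
\Phi_\delta(\lambda)=\alpha\lambda+\beta\lambda^2+\int\big(\e^{-\lambda r}\ind{r\leq\delta}-1+\lambda r\big)\,\pi(\dd r).
\]
The integrand is nonnegative when $\lambda=1/\delta$. Thus $n(\delta)\leq1/\delta$ for all $\delta$, and we may take left limits. Then \eqref{eq:harnack} follows from $\kappa x\leq1-\e^{-x}\leq x$ on $[0,1]$.
\end{proof}

\subsection{The equation}
\begin{proposition}\label{prop:linear}
A mechanism $\psi\in\B$ belongs to $\C(n)$ if and only if
\begin{equation}\label{eq:star}
\pi(\dd\delta)=\e^{\delta n(\delta)}\,g_\psi(\delta)\,\nu(\dd\delta).
\end{equation}
\end{proposition}
\begin{proof}
Let $0<a<b$. We use the change of variables
\[
\int_{n(b)}^{n(r)}f(\lambda)\,\dd\lambda=\int_{(r,b]}\langle f\rangle_\delta\,\nu(\dd\delta),\qquad 0<r\leq b,
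\]
together with the two identities
\[
\Phi_b(\lambda)=\Phi_a(\lambda)+\int_{(a,b]}\e^{-\lambda r}\,\pi(\dd r),\qquad
\e^{-rn(b)}=\e^{-rn(r)}+\int_{n(b)}^{n(r)}r\e^{-\lambda r}\,\dd\lambda.
\]
By Fubini's theorem, $\Phi_b(n(b))-\Phi_a(n(a))$ is equal to
\[
\int_{(a,b]}\e^{-rn(r)}\,\pi(\dd r)-\int_{(a,b]}\Big\langle\lambda\mapsto\Phi_a'(\lambda)-\int_{(a,\delta)}r\e^{-\lambda r}\,\pi(\dd r)\Big\rangle_\delta\,\nu(\dd\delta).
\]
Since $\Phi_a'(\lambda)=\alpha+2\beta\lambda+\int r(1-\e^{-\lambda r}\ind{r\leq a})\,\pi(\dd r)$, the last bracket is $g_\psi(\delta)$. Hence \eqref{eq:star} holds if and only if $\delta\mapsto\Phi_\delta(n(\delta))$ is constant. This function tends to $0$ at infinity, so it is constant if and only if $n=n_\psi$.
\end{proof}

Once one solution is known, the others are described by its record chain. We denote by $P_E$ the restriction of the kernel \eqref{eq:P} to $E$.

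\begin{lemma}\label{lem:harmonic}
Let $\psi\in\C(n)$. The elements of $\C(n)$ are the nonzero triples $(\alpha',\beta',h\pi)$, where $\alpha',\beta'\geq0$ and $h\colon E\to[0,\infty)$ is a Borel function such that
\begin{equation}\label{eq:harmonic}
h=P_Eh+\frac{\alpha'+2\beta'\nbar}{g_\psi}\qquad\text{on }E.
\end{equation}
For $\psi'=(\alpha',\beta',h\pi)$, we then have $h=g_{\psi'}/g_\psi$.
\end{lemma}
\begin{proof}
Let $\psi'=(\alpha',\beta',\pi')\in\C(n)$ and $h=g_{\psi'}/g_\psi$. Then $\pi'=h\pi$ by \eqref{eq:star}, and \eqref{eq:harmonic} is the definition of $g_{\psi'}$ divided by $g_\psi$. Conversely, assume \eqref{eq:harmonic}. By \eqref{eq:klower}, the measure $h\pi$ integrates $r\wedge r^2$. The triple $\psi'=(\alpha',\beta',h\pi)$ satisfies $g_{\psi'}=hg_\psi$ on $E$, so it solves \eqref{eq:star}.
\end{proof}

\subsection{Compactness}
To $\psi\in\B$ we associate the finite measure on $[0,\infty]$:
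\[
\varpi(\dd r)=2\beta\,\boldsymbol\delta_0(\dd r)+(r\wedge r^2)\,\pi(\dd r)+\alpha\,\boldsymbol\delta_\infty(\dd r).
\]
Then $\psi(\lambda)$ is the $\varpi$-integral of $r\mapsto(\e^{-\lambda r}-1+\lambda r)/(r\wedge r^2)$. For $\lambda>0$, this function extends to a positive continuous function on $[0,\infty]$. Therefore the convex set
\[
\B_1=\{\psi\in\B\colon\psi(1)=1\}
\]
is compact and metrizable for pointwise convergence. On this set, the masses of the measures $\varpi$ are bounded, and pointwise convergence is equivalent to the weak convergence of these measures.

\begin{lemma}\label{lem:compact}
Let $\psi_j=(\alpha_j,\beta_j,\pi_j)$ converge to $\psi$ in $\B_1$. Assume that
\[
\pi_j(\dd\delta)=\chi_j(\delta)\,\e^{\delta n(\delta)}g_{\psi_j}(\delta)\,\nu(\dd\delta),
\]
where $0\leq\chi_j\leq1$ and $\chi_j\to1$ $\nu$-a.e. Then $g_{\psi_j}\to g_\psi$ pointwise and $\psi\in\C(n)$.
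\end{lemma}
\begin{proof}
By \eqref{eq:kupper}, the functions $g_{\psi_j}$ are uniformly bounded on each compact subset of $(0,\infty)$. On such a set, all the $\pi_j$ are thus dominated by a fixed multiple of $\nu$. Approximating in $L^1(\nu)$ by continuous functions, we get $\int f\,\dd\pi_j\to\int f\,\dd\pi$ for every bounded Borel function $f$ with compact support in $(0,\infty)$.

Now $g_{\psi_j}(\delta)$ is the $\varpi_j$-integral of the function $r\mapsto rk(\delta,r)/(r\wedge r^2)$, extended by $\nbar(\delta)$ at $0$ and by $1$ at $\infty$. This function is bounded, and continuous except at $r=\delta$. Hence $g_{\psi_j}(\delta)\to g_\psi(\delta)$. By dominated convergence, $\psi$ satisfies \eqref{eq:star}.
\end{proof}

From now on, $(D_j)$ is an increasing sequence of compact intervals with union $E$.

\section{Asymptotic behavior of the record chain}\label{sect:chain}

Fix $\psi\in\C(n)$ and write $\P_\delta$ for the distribution of its record chain started at $\delta$. Let $\Rec$ be the event that some compact subset of $E$ is visited infinitely often, and set
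\[
\Up=\{\text{for every }\delta\in E,\ X_i>\delta\text{ for all large }i\},\qquad\Down=\{X_i\to0\}.
\]
For $R\in E$, let $T_R=\inf\{i\colon X_i\geq R\}$. The key observation is that $k(\delta,r)=1$ for $r\geq\delta$. Consequently, a step from $(0,R)$ into $[R,\infty]$ lands according to the probability measure
\begin{equation}\label{eq:overshoot}
m_R(\dd r)\ \propto\ \alpha\,\boldsymbol\delta_\infty(\dd r)+r\ind{r\geq R}\,\pi(\dd r),
\end{equation}
whatever its starting point. Notice that $\pi[R,\infty)>0$ by \eqref{eq:star}.

\begin{lemma}\label{lem:dichotomy}
One of the following holds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The chain is recurrent, $\alpha=\beta=0$, and every Borel function $h\colon E\to[0,\infty)$ with $h\geq P_Eh$ is $\pi$-a.e.\ constant.
\item We have $\P_\delta(\Up)+\P_\delta(\Down)=1$ for every $\delta\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
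Assume that $\P_{\delta}(\Rec)>0$ for some $\delta$. By \eqref{eq:klower}, from the points of a compact subset of $E$, the chain enters any given set of positive $\pi$-measure in one step with probability bounded away from $0$. The same holds for absorption if $\alpha+\beta>0$. Therefore $\alpha=\beta=0$, and on $\Rec$ every set of positive $\pi$-measure is a.s.\ visited infinitely often. If $h\geq P_Eh$, the nonnegative supermartingale $h(X_i)$ converges, which forces $h$ to be $\pi$-a.e.\ constant. In particular, the harmonic function $\delta\mapsto\P_\delta(\Rec)$ is constant. It equals $1$ by Lévy's zero-one law. This is case (i).

Assume now that $\Rec$ has probability zero for all starting points. Choose $R\leq b$ in $E$ with $\pi[R,b]>0$. By \eqref{eq:overshoot}, each step from $(0,R)$ into $[R,\infty]$ lands in $[R,b]$ with a fixed positive probability. So there are finitely many such steps, and the chain eventually stays in $[0,R)$ or in $[R,\infty]$. As it also leaves every compact subset of $E$, one of the events $\Down$ and $\Up$ occurs.
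\end{proof}

In case (ii), we say that the chain is \emph{transient} and we set $p(\delta)=\P_\delta(\Up)$.

\begin{lemma}\label{lem:poisson}
Assume that the chain is transient. Every bounded harmonic function $h$ is of the form $ap+b(1-p)$ on $E$ for some constants $a$ and $b$. We have $a=h(\infty)$ if $\alpha>0$, and $b=h(0)$ if $\beta>0$.
\end{lemma}
\begin{proof}
Since $h(\delta)$ is the expectation of $\lim_ih(X_i)$, it is enough to show that this limit is a.s.\ equal to a constant on $\Up$ and to a constant on $\Down$, both independent of the starting point.

Consider $\Up$. If $\alpha>0$, the probability $\alpha/g_\psi$ of absorption at $\infty$ is bounded away from $0$ on $E\cap[R,\infty)$ by \eqref{eq:kupper}. Then $\Up$ is a.s.\ the event of absorption at $\infty$, and the limit is $h(\infty)$.

Let $\alpha=0$, and let $F\subset\Up$ be a shift-invariant event with $\P_{\delta_0}(F)>0$ for some $\delta_0\in E$. Then $E$ has no largest element. Given $\delta\in E$, choose $R\in E$ larger than $\delta$ and $\delta_0$. By \eqref{eq:overshoot}, we have:
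\[
\P_x(F)=\P_x(T_R<\infty)\int\P_r(F)\,m_R(\dd r),\qquad\forall x<R.
\]
Taking $x=\delta_0$ shows that the integral is at least $\P_{\delta_0}(F)$. Taking $x=\delta$ then gives $\P_\delta(F)\geq\P_{\delta_0}(F)\,\P_\delta(\Up)$ for every $\delta\in E$. By Lévy's zero-one law, $F=\Up$ a.s.\ for every starting point. This proves the claim on $\Up$.

Consider $\Down$. If $\beta>0$, then by \eqref{eq:harnack} a downward step from $\delta\leq1$ lands at $0$ with conditional probability at least $2\beta/(2\beta+\int_{(0,1)}r^2\,\pi(\dd r))$. Then $\Down$ is a.s.\ the event of absorption at $0$, and the limit is $h(0)$.

Let $\beta=0$, and let $F\subset\Down$ be a shift-invariant event with $\P_{\delta_0}(F)>0$. Given $\delta\in E$, choose $\epsilon\leq\delta\wedge\delta_0$. Then $\pi(0,\epsilon)>0$. Let $\mu$ be the probability measure proportional to $r^2\ind{r<\epsilon}\,\pi(\dd r)$, and set $q=\int\P_r(F)\,\mu(\dd r)$. By \eqref{eq:harnack}, a step from $[\epsilon,\infty)$ into $(0,\epsilon)$ lands according to a distribution whose density with respect to $\mu$ lies in $[\kappa,1/\kappa]$. The strong Markov property at the entrance time of $(0,\epsilon)$ gives:
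\[
\P_{\delta_0}(F)\leq q/\kappa\qquad\text{and}\qquad\P_\delta(F)\geq\kappa q\,\P_\delta(\Down).
\]
Thus $\P_\delta(F)\geq\kappa^2\,\P_{\delta_0}(F)\,\P_\delta(\Down)$ for every $\delta\in E$, and we conclude as before.
\end{proof}

\section{Branching mechanisms with the same maximal degree}\label{sect:structure}

We first show that transience always produces a second solution.

\begin{lemma}\label{lem:second}
If $\psi\in\C(n)$ has a transient record chain, then $\C(n)$ contains a mechanism which is not proportional to $\psi$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:harmonic}, the triples $(\alpha,0,p\pi)$ and $(0,\beta,(1-p)\pi)$ belong to $\C(n)$ when they are nonzero. If $p$ is neither identically $0$ nor identically $1$, both are nonzero. They are not proportional, since $p(X_i)\to\mathbf 1_{\Up}$ prevents $p$ from being constant on $E$ unless the chain is absorbed, in which case $\alpha+\beta>0$. So we may assume that $p\equiv1$ or $p\equiv0$.

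\emph{Step 1: approximate solutions.} We have $\alpha+\beta+\pi(E\setminus D_j)>0$, as otherwise the chain would be recurrent. By \eqref{eq:klower}, this gives $\sup_{\delta\in D_j}P(\delta,D_j)<1$. Let $P_j$ be the restriction of $P$ to $D_j$. For $(\alpha_j,\beta_j)\neq(0,0)$ with nonnegative entries, the function
\[
u_j=\sum_{i\geq0}P_j^{\,i}\Big(\frac{\alpha_j+2\beta_j\nbar}{g_\psi}\Big)
\]
is bounded on $D_j$. Set $\pi_j=\mathbf 1_{D_j}u_j\pi$, $\psi_j=(\alpha_j,\beta_j,\pi_j)$ and $h_j=g_{\psi_j}/g_\psi$. Then $h_j=u_j$ on $D_j$, and therefore:
\[
\pi_j=\mathbf 1_{D_j}h_j\pi=\mathbf 1_{D_j}\e^{\delta n(\delta)}g_{\psi_j}\nu.
\]
We take $\alpha_j=0$ if $p\equiv1$ and $\beta_j=0$ if $p\equiv0$. The other coefficient is chosen so that $\psi_j(1)=1$. By Lemma \ref{lem:compact}, along a subsequence, $\psi_j$ converges to some $\psi'=(\alpha',\beta',\pi')\in\C(n)$, and $h_j\to h=g_{\psi'}/g_\psi$ on $E$. Below, the constants do not depend on $j$.

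\emph{Step 2: the case $p\equiv1$.} Fix $\epsilon\in E$ with $\pi(0,\epsilon]>0$, and let $S=\inf\{i\colon X_i\leq\epsilon\}$. For $\delta\in E$ with $\delta>\epsilon$, the estimate \eqref{eq:harnack} and the normalization of $\psi_j$ give:
\[
2\beta_j\nbar(\delta)+\int_{(0,\epsilon]}rk(\delta,r)\,\pi_j(\dd r)\leq C'\nbar(\delta)\leq C\,g_\psi(\delta)\,P(\delta,[0,\epsilon]).
\]
Since $\alpha_j=0$, it follows that
\[
h_j(\delta)\leq C\,P(\delta,[0,\epsilon])+\int_{D_j\cap(\epsilon,\infty)}P(\delta,\dd r)\,h_j(r).
\]
We iterate this inequality. The remainder tends to $0$ because $h_j$ is bounded on $D_j$, and we obtain $h_j(\delta)\leq C\,\P_\delta(S<\infty)$. The same bound holds for $h$. Moreover $\pi_j\leq C\pi$ on $(\epsilon,\infty)$, so no mass of $\varpi_j$ escapes to $\infty$, and $\alpha'=0$.

Suppose that $\psi'$ is proportional to $\psi$. Then $\alpha=0$ and $h$ is a positive constant. Hence $\P_\delta(S<\infty)$ is bounded away from $0$ on $E\cap(\epsilon,\infty)$. But the chain eventually stays in this set, since $p\equiv1$ and $\alpha=0$. This contradicts Lévy's zero-one law.

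\emph{Step 3: the case $p\equiv0$.} Fix $R\in E$. For $\delta<R$, we have:
\[
\alpha_j+\int_{[R,\infty)}r\,\pi_j(\dd r)\leq C\Big(\alpha+\int_{[R,\infty)}r\,\pi(\dd r)\Big)=C\,g_\psi(\delta)\,P(\delta,[R,\infty]).
\]
Since $\beta_j=0$, the same iteration gives $h_j(\delta)\leq C\,\P_\delta(T_R<\infty)$ for $\delta<R$. The bound passes to $h$. Moreover $\pi_j\leq C\pi$ on $(0,R)$, so that $\beta'=0$. If $\psi'$ were proportional to $\psi$, then $\beta=0$ and $\P_\delta(T_R<\infty)$ would be bounded away from $0$ on $(0,R)$. This is impossible, because the chain eventually stays in $(0,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Assume that the chain of $\psi$ is recurrent, and let $(\alpha',\beta',h\pi)\in\C(n)$. By \eqref{eq:harmonic} and Lemma \ref{lem:dichotomy}, we have $\alpha=\beta=0$ and $h$ is $\pi$-a.e.\ constant. The kernel $P_E$ is then stochastic, so \eqref{eq:harmonic} forces $\alpha'=\beta'=0$. This proves (i).

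Assume that the chain of $\psi$ is transient. By Lemma \ref{lem:second}, the cone $\C(n)$ is not a ray. By (i), all its elements have a transient chain.

Let $\psi_0=(\alpha_0,\beta_0,\pi_0)$ be the sum of finitely many mechanisms $\psi_l\in\C(n)$, and let $p$ refer to the chain of $\psi_0$. Each function $h_l=g_{\psi_l}/g_{\psi_0}$ takes values in $[0,1]$. Extend it by $h_l(\infty)=\alpha_l/\alpha_0$ if $\alpha_0>0$ and by $h_l(0)=\beta_l/\beta_0$ if $\beta_0>0$. It is then harmonic by \eqref{eq:harmonic}. Lemma \ref{lem:poisson} shows that each $\psi_l$ is a linear combination of
\begin{equation}\label{eq:extreme}
\psi^\up=(\alpha_0,0,p\pi_0)\qquad\text{and}\qquad\psi^\down=(0,\beta_0,(1-p)\pi_0).
\end{equation}
Hence the linear span of $\C(n)$ has dimension exactly $2$.

We now fix $\psi_0$ to be the sum of two non-proportional elements of $\C(n)$. Then the mechanisms \eqref{eq:extreme} are linearly independent and belong to $\C(n)$. In particular $0<p<1$ on $E$. Every element of $\C(n)$ can be written $a\psi^\up+b\psi^\down$ with $a,b$ real. We claim that $a,b\geq0$. If $\alpha_0>0$, then $a\alpha_0\geq0$. If $\alpha_0=0$, the nonnegative function $ap+b(1-p)$ tends to $a$ along the chain on the event $\Up$, which has positive probability. So $a\geq0$ in both cases, and likewise $b\geq0$.

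It remains to check the properties of $\psi^\down$. Fix $R\in E$. If $\psi_0$ had finite variation, then $g_{\psi_0}$ would be bounded. Thus $P(\delta,[R,\infty])$ would be bounded away from $0$ on $(0,R)$, and $\Down$ would have probability zero. So $\psi_0$ has infinite variation. By \eqref{eq:overshoot}, we have $p(\delta)\leq\int p\,\dd m_R<1$ for $\delta<R$, where $p(\infty)=1$. Hence the Lévy measure of $\psi^\down$ dominates a positive multiple of $\pi_0$ on $(0,R)$, and the two mechanisms have the same quadratic term. It follows that $\psi^\down$ has infinite variation and that $\psi_0(\lambda)=O(\psi^\down(\lambda))$ as $\lambda\to\infty$. Every element of $\C(n)$ is at most a multiple of $\psi_0$, which gives the claim on the Grey condition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $\Delta'$ be the second largest degree and $n=n_\psi$, which is continuous by \eqref{eq:star}. Let $\sigma$ be the total mass of the tree. By \cite[Section 5]{ADN}, we have $\N[\sigma\ind{\Delta<x}]=1/g_\psi(x)$. By \cite[Theorem 1.5]{ADN}, conditionally on $\Delta=\delta$, the tree is made of two independent parts. The first has distribution proportional to $\N[\sigma\ind{\Delta<\delta}\,\cdot\,]$. The second is a Poisson forest with intensity $\delta\,\N[\ind{\Delta\leq\delta}\,\cdot\,]$, grafted on the first. Therefore, for $\nu$-a.e.\ $\delta$:
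\[
\N[\Delta'\leq x\mid\Delta=\delta]=\frac{g_\psi(\delta)}{g_\psi(x)}\,\e^{-\delta(n(x)-n(\delta))},\qquad\forall x<\delta.
\]
If $\psi'$ gives the same distribution to $(\Delta,\Delta')$, then $g_{\psi'}/g_\psi$ is thus equal to a constant $a$ on $E$. This gives $\pi'=a\pi$ by \eqref{eq:star}, and then $\alpha'+2\beta'n=a(\alpha+2\beta n)$ on $E$ by \eqref{eq:g}. As $n$ is not constant on $E$, we get $\psi'=a\psi$.
\end{proof}

\section{Stable case}\label{sect:stable}

For $c>0$ and $\gamma\in(1,2)$, define:
\begin{equation}
M(c,\gamma)=c\,\e^{c}\int_0^\infty r^{-\gamma}\big(1-\e^{-cr}\ind{r<1}\big)\,\dd r.
\end{equation}
The mechanism $\lambda^\gamma$ has $\alpha=\beta=0$, and its Lévy measure is proportional to $r^{-1-\gamma}\,\dd r$. For $n(\delta)=c/\delta$, equation \eqref{eq:star} reduces to $M(c,\gamma)=1$. Hence $c_\gamma$ is characterized by
\begin{equation}\label{eq:cgamma}
M(c_\gamma,\gamma)=1.
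\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The function $M$ is smooth and strictly increasing in $c$. It is strictly convex in $\gamma$ and tends to $\infty$ as $\gamma\to1$ and as $\gamma\to2$. Thus $c_\gamma$ is continuous, tends to $0$ at both ends of $(1,2)$, and attains its maximum $c_*$. The minimum of $M(c,\cdot)$ is smaller than $1$ for $c<c_*$ and equal to $1$ for $c=c_*$. By strict convexity, the equation $M(c,\gamma)=1$ has a single solution $\gamma_*$ when $c=c_*$. When $c<c_*$, it has exactly two solutions, one on each side of $\gamma_*$.

Let $c<c_*$. The cone associated with $c/\delta$ contains $\lambda^\gamma$ and $\lambda^{\gamma'}$. By Theorem \ref{thm:structure}, it lies in their linear span. A function $a\lambda^\gamma+b\lambda^{\gamma'}$ is nonnegative near $0$ and near $\infty$ only if $a,b\geq0$. This proves (i).

For the mechanism $\lambda^{\gamma_*}$, the ratios $X_{i+1}/X_i$ are independent with common density $c_*\e^{c_*}r^{-\gamma_*}(1-\e^{-c_*r}\ind{r<1})$. So $\log X_i$ is a random walk with finite variance. Its mean step is $-\partial_\gamma M(c_*,\gamma_*)=0$. It is therefore recurrent, and (ii) follows from Theorem \ref{thm:structure}.
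\end{proof}

\section{Possible distributions of the maximal degree}\label{sect:char}

We start with the effect of scaling. For $s>0$ and $\psi\in\B$, define $R_s\psi\in\B_1$ by
\[
R_s\psi(\lambda)=\frac{\psi(\lambda/s)}{\psi(1/s)}.
\]
We have $R_sR_t=R_{st}$, and $(s,\psi)\mapsto R_s\psi$ is continuous on $(0,\infty)\times\B_1$. From \eqref{eq:Phi}, we get:
\begin{equation}\label{eq:scaling}
n_{R_s\psi}(\delta)=s\,n_\psi(s\delta).
\end{equation}

\begin{lemma}\label{lem:cont}
If $\psi_j\to\psi$ in $\B_1$, then $n_{\psi_j}(\delta)\to n_\psi(\delta)$ for every $\delta$ which is not an atom of $\pi$.
\end{lemma}
\begin{proof}
The quantity $\Phi_\delta(\lambda)$ is the $\varpi$-integral of a bounded function on $[0,\infty]$ which is continuous except at $\delta$. So the functions $\Phi_\delta$ associated with $\psi_j$ converge pointwise to the one associated with $\psi$. As they are all strictly increasing, their zeros converge.
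\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
\emph{The criterion.} We shall use the following remark. If $G\colon E\to(0,\infty)$ is bounded above and away from $0$ on compact sets and satisfies $TG\leq G$, then the powers of $T_D$ are uniformly bounded. So $T_D$ has spectral radius at most $1$.

If $\psi\in\C(n)$, the remark applies to $G_\psi(\delta)=\e^{\delta n(\delta)}g_\psi(\delta)$. Indeed, \eqref{eq:star} gives $\pi=G_\psi\nu$ and
\[
G_\psi(\delta)=\e^{\delta n(\delta)}\big(\alpha+2\beta\nbar(\delta)\big)+TG_\psi(\delta).
\]

Conversely, assume that every $T_D$ has spectral radius at most $1$. Let $\chi_j=(1-1/j)\mathbf 1_{D_j}$ and $f(\delta)=\e^{\delta n(\delta)}$. The series
\[
G_j=\sum_{i\geq0}(1-1/j)^i\,T_{D_j}^{\,i}(\chi_jf)
\]
defines a bounded function vanishing outside $D_j$, and $G_j=\chi_j(f+TG_j)$. This says that $\psi_j=(1,0,G_j\nu)$ satisfies $\pi_j=\chi_jfg_{\psi_j}\nu$. The relation is preserved when $\psi_j$ is divided by $\psi_j(1)$. By Lemma \ref{lem:compact}, any limit point of the normalized sequence belongs to $\C(n)$.

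\emph{Proof of (i).} Assume that $c=\sup_\delta\delta n(\delta)\leq c_*$, and take $G(\delta)=\delta^{1-\gamma_*}$. Fix $\delta\in E$. Since $n(\delta-)\leq c_*/\delta$, we have:
\[
r\,k(\delta,r)\,G(r)\leq\varphi(r):=r^{2-\gamma_*}\big(1-\e^{-c_*r/\delta}\ind{r<\delta}\big).
\]
The function $\varphi$ is nondecreasing and right-continuous, with $\varphi(0+)=0$. Since $\nu[r,\infty)\leq c_*/r$, Fubini's theorem and \eqref{eq:cgamma} give:
\[
\int\varphi\,\dd\nu=\int\nu[r,\infty)\,\dd\varphi(r)\leq\int_0^\infty\varphi(r)\,\frac{c_*}{r^2}\,\dd r=\e^{-c_*}\,\delta^{1-\gamma_*}.
\]
Thus $TG\leq\e^{c-c_*}G$, and $\C(n)$ contains some $\psi$.

Assume moreover that $c<c_*$. The positive function $h=G/G_\psi$ satisfies
\[
P_Eh=TG/G_\psi\leq\e^{c-c_*}h.
\]
If the chain of $\psi$ were recurrent, $P_E$ would be stochastic and $h$ would be $\pi$-a.e.\ constant, which contradicts this inequality. So case (ii) of Theorem \ref{thm:structure} holds.

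\emph{Proof of (ii).} The first bound is in Lemma \ref{lem:one}. Let $\psi\in\C(n)$ and $c>c_*$. Suppose that $\delta n(\delta)\geq c$ for all large $\delta$, or for all small $\delta$. Consider the set
\[
\mathcal K=\{\psi'\in\B_1\colon\,n_{\psi'}(\delta)\geq c/\delta\ \text{ for all }\delta>0\}.
\]
It is convex, since the inequality means that the function $\Phi_\delta$ of $\psi'$ is nonpositive at $c/\delta$. It is closed by Lemma \ref{lem:cont} and the right-continuity of $n_{\psi'}$. By \eqref{eq:scaling}, it is invariant under every $R_s$. It contains the limit points of $R_s\psi$ as $s\to\infty$, or as $s\to0$, so it is not empty.

Let $s_l=2^{2^{-l}}$. By the Schauder--Tychonoff theorem, $R_{s_l}$ has a fixed point in $\mathcal K$. This point is also fixed by $R_{s_i}$ for $i\leq l$. A limit point $\psi'$ of these fixed points is then fixed by every $R_{s_l}$, and by continuity by every $R_s$. In other words, $\psi'$ is multiplicative, so that $\psi'(\lambda)=\lambda^\gamma$ with $\gamma\in[1,2]$. Its function $n_{\psi'}$ is $0$ if $\gamma\in\{1,2\}$ and $c_\gamma/\delta$ otherwise. Both contradict $\psi'\in\mathcal K$.
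\end{proof}

\section{Domains of attraction}\label{sect:domain}

\subsection{Linear normalization}
\begin{proof}[Proof of Theorem \ref{thm:domain}]
We treat the limit $\delta\to\infty$. The mechanism $\psi$ is regularly varying at $0$ with index $\gamma$ if and only if $R_s\psi\to\lambda^\gamma$ as $s\to\infty$. If this holds with $\gamma\in(1,2)$, then \eqref{eq:scaling} and Lemma \ref{lem:cont} give $sn_\psi(s)=n_{R_s\psi}(1)\to c_\gamma$.

Conversely, assume that $\delta n_\psi(\delta)\to c>0$. Then $c\leq c_*$ by Theorem \ref{thm:char}. By \eqref{eq:scaling} and Lemma \ref{lem:cont}, every limit point of $R_s\psi$ has tail function $c/\delta$. If $c=c_*$, Theorem \ref{thm:stable} shows that $\lambda^{\gamma_*}$ is the only limit point, and we are done.

If $c<c_*$, the limit points are of the form $\psi_t=(1-t)\lambda^\gamma+t\lambda^{\gamma'}$ with $t\in[0,1]$, where $\gamma<\gamma'$ and $c_\gamma=c_{\gamma'}=c$. We have $R_2\psi_t=\psi_{F(t)}$, where
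\[
F(t)=\frac{t\,2^{-\gamma'}}{(1-t)\,2^{-\gamma}+t\,2^{-\gamma'}}
\]
is increasing and satisfies $F(t)<t$ on $(0,1)$. By compactness, there are $t_l\in[0,1]$ such that the distance between $R_{2^l}\psi$ and $\psi_{t_l}$ tends to $0$. By uniform continuity, $t_{l+1}-F(t_l)\to0$.

Fix $t\in(0,1)$. For $l$ large enough, $t_l\leq t$ implies $t_{l+1}\leq F(t)+o(1)\leq t$. So $t$ cannot lie strictly between the lower and upper limits of $(t_l)$. Thus $(t_l)$ converges, and its limit is a fixed point of $F$, that is $0$ or $1$. Hence $R_{2^l}\psi$ converges to $\lambda^\gamma$ or to $\lambda^{\gamma'}$. Writing $s=2^lu$ with $u\in[1,2]$ and using the joint continuity of the scaling maps, we get the same limit for $R_s\psi$.

For $\delta\to0$, the proof is the same with $R_{1/2}$ and $F^{-1}$, the inequalities on $(t_l)$ being reversed.
\end{proof}

\subsection{Integrable maximal degree}
\begin{proposition}\label{prop:integrable}
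Let $\psi\in\B$ with $\pi$ unbounded, and let $n=n_\psi$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\alpha>0$, then $\pibar(\delta)\sim\alpha n(\delta)$ as $\delta\to\infty$. If $\alpha=0$ and $\psi''(0)<\infty$, then $\pibar(\delta)\sim\psi''(0)\,n(\delta)^2/2$.
\item If $\int_1^\infty n(\delta)\,\dd\delta<\infty$, then $\alpha>0$ or $\psi''(0)<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $A(\delta)=\int_{(\delta,\infty)}r\,\pi(\dd r)$ and $B(\delta)=2\beta+\int_{(0,\delta]}r^2\,\pi(\dd r)$. The equation $\Phi_\delta(n(\delta))=0$ gives:
\begin{equation}\label{eq:asymp}
0\leq\pibar(\delta)-\psi(n(\delta))=\int_{(\delta,\infty)}\big(1-\e^{-rn(\delta)}\big)\,\pi(\dd r)\leq n(\delta)A(\delta).
\end{equation}
If $\alpha>0$, we conclude with $\psi(\lambda)\sim\alpha\lambda$ and $A(\delta)\to0$. If $\alpha=0$ and $\psi''(0)<\infty$, we have $\psi(\lambda)\sim\psi''(0)\lambda^2/2$, and $A(\delta)=o(\pibar(\delta)^{1/2})$ by the Cauchy--Schwarz inequality. Thus $y=\pibar(\delta)^{1/2}/n(\delta)$ satisfies $y^2=\psi''(0)/2+o(1)+o(y)$. This proves (i).

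For (ii), assume that $\alpha=0$. Choose $\delta_0$ such that $\e\int_{(\delta_0,\infty)}x\,\nu(\dd x)\leq1/4$. For $x>\delta\geq\delta_0$, we have $g_\psi(x)\leq n(\delta)B(\delta)+A(\delta)$. By \eqref{eq:star} and Lemma \ref{lem:one}, it follows that
\[
A(\delta)\leq\e\int_{(\delta,\infty)}x\,g_\psi(x)\,\nu(\dd x)\leq\frac14\big(n(\delta)B(\delta)+A(\delta)\big).
\]
So $A(\delta)\leq n(\delta)B(\delta)$, and $g_\psi(x)\leq2n(\delta)B(\delta)$. Letting $\delta\up x$, we get $g_\psi(x)\leq2B(x)/x$. Using \eqref{eq:star} again, we obtain for $b>\delta_0$:
\[
B(b)-B(\delta_0)\leq2\e\,B(b)\int_{(\delta_0,b]}x\,\nu(\dd x)\leq\frac{B(b)}{2}.
\]
Hence $\psi''(0)=B(\infty)\leq2B(\delta_0)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twin}]
Since $\alpha>0$, case (ii) of Theorem \ref{thm:structure} holds and $\psi^\up$ is subcritical. The critical elements of $\C(n_\psi)$ are thus the multiples of $\hat\psi=\psi^\down$. By Proposition \ref{prop:integrable} (i), we have $n_\psi\sim\pibar/\alpha$, which is positive and integrable at infinity. It remains to apply parts (ii) and (i) of the same proposition to $\hat\psi$.
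\end{proof}

\subsection{Bienaymé-Galton-Watson forests}
\begin{proof}[Proof of Theorem \ref{thm:GW}]
Let $p_j=\P(\xi=j)$ and $f(q)=\sum_jp_jq^j$. Set $t_k=\P(\Delta_1>k)$ and $\lambda_k=-\log(1-t_k)$. By the branching property, $1-t_k$ is a zero of $q\mapsto\sum_{j\leq k}p_jq^j-q$. This function is strictly decreasing on $[0,1]$.

\emph{Step 1: finite variance and subcritical cases.} As in \eqref{eq:asymp}, we have:
\[
0\leq\P(\xi>k)-\big(f(1-t_k)-(1-t_k)\big)\leq t_k\,\mathbb E[\xi\ind{\xi>k}].
\]
The proof of Proposition \ref{prop:integrable} (i) then gives:
\begin{equation}\label{eq:GWasymp}
\P(\xi>k)\sim
\begin{cases}
(1-m)\,t_k&\text{if }m<1,\\
\operatorname{Var}(\xi)\,t_k^2/2&\text{if }m=1\text{ and }\operatorname{Var}(\xi)<\infty.
\end{cases}
\end{equation}
In both cases, $kt_k\to0$.

\emph{Step 2: comparison with a CB process.} Consider the mechanism
\[
\psi(\lambda)=\mathbb E[\e^{-\lambda\xi}]-1+\lambda,\qquad\text{that is}\qquad\psi=\Big(1-m,\,0,\,\sum_{j\geq1}p_j\boldsymbol\delta_j\Big).
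\]
The function $n=n_\psi$ is constant on each interval $[k,k+1)$, and $\Phi_k(\lambda)=\lambda-1+\sum_{j\leq k}p_j\e^{-\lambda j}$. Therefore:
\begin{equation}\label{eq:GWroot}
\lambda\geq\lambda_k\quad\Longleftrightarrow\quad\Phi_k(\lambda)\geq\e^{-\lambda}-1+\lambda.
\end{equation}
In particular $n(k)\leq\lambda_k$. We claim that
\begin{equation}\label{eq:transfer}
kt_k-kn(k)\longrightarrow0.
\end{equation}
This is clear in the cases covered by \eqref{eq:GWasymp}. In the remaining case, $\psi(\lambda)/\lambda^2\to\infty$ as $\lambda\to0$. Fix $\eta>0$ and let $\lambda=n(k)+\eta/k$, so that $\lambda\leq(1+\eta)/k$ by Lemma \ref{lem:one}. Since $\Phi_k'\geq\psi'$ and $\psi'$ is nondecreasing, we have for large $k$:
\[
\Phi_k(\lambda)\geq\psi(\eta/k)\geq\frac{(1+\eta)^2}{2k^2}\geq\e^{-\lambda}-1+\lambda.
\]
By \eqref{eq:GWroot}, this gives $n(k)\leq\lambda_k\leq n(k)+\eta/k$. As $t_k\sim\lambda_k=O(1/k)$, the claim follows.

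\emph{Step 3: conclusion.} The bound in (i) follows from \eqref{eq:transfer} and Theorem \ref{thm:char}.

We have $\P(\Delta_k\leq kx)=(1-t_{\lfloor kx\rfloor})^k$. Hence $\Delta_k/k$ has a non-constant limit if and only if $kt_k$ converges to some $c\in(0,\infty)$, and the limit then has distribution function $\e^{-c/x}$. By \eqref{eq:transfer} and Theorem \ref{thm:domain}, this holds if and only if $\psi$ is regularly varying at $0$ with an index $\gamma\in(1,2)$, and then $c=c_\gamma$. By the Tauberian theorem \cite[Theorem 8.1.6]{BGT}, this is equivalent to $m=1$ and the regular variation of $\P(\xi>x)$ with index $-\gamma$. This proves (ii). The choice $\gamma=\gamma_*$ shows that the constant in (i) is optimal.

By Gnedenko's theorem, see \cite[Section 8.13]{BGT}, the convergence in (iii) holds if and only if $t_k$ is regularly varying with index $-a$. Each of the two stated conditions implies this by \eqref{eq:GWasymp}. Conversely, if $t_k$ is regularly varying with index $-a<-1$, then $\sum_kn(k)\leq\sum_k\lambda_k<\infty$. By Proposition \ref{prop:integrable} (ii), either $m<1$ or $\xi$ has finite variance. So \eqref{eq:GWasymp} applies and gives the regular variation of $\P(\xi>x)$ with the stated index.
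\end{proof}

\begin{center}
\textbf{Index of notation}

\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{2.6cm}p{11.5cm}}
\multicolumn{2}{l}{\textbf{Spaces}}\\
$\B$, $\B_1$ & (sub)critical branching mechanisms; those with $\psi(1)=1$\\
$\C(n)$ & mechanisms whose maximal degree has tail $n$\\
$E$ & interval on which $n(\delta-)>0$\\[0.5em]
\multicolumn{2}{l}{\textbf{Measures and kernels}}\\
$\nu$ & measure with tail $n$\\
$\varpi$ & finite measure on $[0,\infty]$ representing $\psi$\\
$P$, $P_E$ & kernel of the record chain; its restriction to $E$\\
$T$, $T_D$ & kernel associated with $n$; its restriction to $D$\\[0.5em]
\multicolumn{2}{l}{\textbf{Functions and constants}}\\
$n_\psi$ & tail of the maximal degree, zero of \eqref{eq:Phi}\\
$g_\psi$ & normalizing factor of the record chain, \eqref{eq:g}\\
$R_s\psi$ & rescaled mechanism $\psi(\cdot/s)/\psi(1/s)$\\
$c_\gamma$, $c_*$, $\gamma_*$ & solution of \eqref{eq:cgamma}; its maximum; its maximizer
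\end{tabular}
\end{center}

\end{document}
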